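\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\setenumerate{label=\textup{(\alph*)},itemsep=1pt}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Z}{\mathbb Z}
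\newcommand{\Q}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathscr E}
\newcommand{\cC}{\mathscr C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ol}{\overline}
\newcommand{\plim}{{\textstyle\varprojlim_p}}

\title{The Generalized Gieseker Conjecture for Stratified Bundles\\ with Virtually Solvable Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:Y\to X$ be a morphism of smooth varieties over an algebraically closed field of positive characteristic. Kindler conjectured that if $f$ is an isomorphism on tame fundamental groups, then $f^*$ is an equivalence on regular singular stratified bundles. He proved this for bundles with abelian monodromy, when $X$ is a point and $Y$ has a good compactification.

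We prove the conjecture for all bundles with virtually solvable monodromy, without any assumption on $f$, $X$ or $Y$. We also answer a question of Kindler on global units.
\end{abstract}

\section{Introduction and statement of the results}

Fix an algebraically closed field $k$ of characteristic $p>0$. By a \emph{variety} we mean a smooth, connected, separated $k$-scheme of finite type. For a variety $X$ let $\Pi_X^{\tame}$ be its tame fundamental group, and let $\Pi_X^{\sol}$, $\Pi_X^{\ab}$ and $\Pi_X^{\ab,(p')}$ be the maximal prosolvable, abelian, and abelian prime-to-$p$ quotients of $\Pi_X^{\tame}$.

Over the complex numbers, a morphism of smooth varieties which identifies the \'etale fundamental groups also identifies the categories of regular singular connections. This follows from the Riemann--Hilbert correspondence and the Grothendieck--Malcev theorem \cite{Gro}, and it rests on the finite generation of the topological fundamental group. In characteristic $p$ there is no such discrete group. Connections are replaced by stratified bundles, that is, by $\cO_X$-coherent $\mathscr D_{X/k}$-modules, and the regular singular ones form a Tannakian category $\Strat^{\rs}(X)$. Kindler proposed the following analogue of the complex statement.

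\begin{Conjecture}[{\cite[Conj.~1.3]{Kin13}}]\label{conj}
A morphism of varieties $f:Y\to X$ induces an isomorphism $\Pi_Y^{\tame}\to\Pi_X^{\tame}$ if and only if $f^*:\Strat^{\rs}(X)\to\Strat^{\rs}(Y)$ is an equivalence.
\end{Conjecture}

For $Y$ projective and $X=\Spec k$ this is Gieseker's conjecture \cite{Gie}, now a theorem of Esnault--Mehta \cite{EM}. For projective $X$ and $Y$ it was proved by Biswas--Kumar--Parameswaran \cite{BKP} when $f$ is finite, surjective and generically \'etale, and by Sun--Zhang \cite{SZ} and Langer \cite{Lan} when $f$ is surjective. Sun and Zhang also prove full faithfulness for every morphism of projective varieties which is surjective on fundamental groups. For open varieties, the main theorem of \cite{Kin13} treats bundles with abelian monodromy, provided that $X=\Spec k$ and that $Y$ has a good compactification.

We extend that theorem to arbitrary morphisms of arbitrary varieties, and to virtually solvable monodromy. An algebraic group is \emph{virtually solvable} if its identity component is solvable.

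\begin{Theorem}[see Section \ref{sec:main}]\label{thm:main}
Let $f:Y\to X$ be a morphism of varieties. Then $f^*$ is an equivalence between the categories of regular singular stratified bundles
\begin{enumerate}
\item with abelian monodromy if and only if $\Pi_Y^{\ab}\to\Pi_X^{\ab}$ is an isomorphism;
\item with solvable monodromy if and only if $\Pi_Y^{\sol}\to\Pi_X^{\sol}$ is an isomorphism;
\item with virtually solvable monodromy if and only if $\Pi_Y^{\tame}\to\Pi_X^{\tame}$ is an isomorphism.
\end{enumerate}
\end{Theorem}

The first step concerns the group $\Pic^{\Strat}$ of stratified line bundles.

\begin{Theorem}[see Section \ref{sec:line}]\label{thm:rank1}
If $f:Y\to X$ induces an isomorphism $\Pi_Y^{\ab,(p')}\to\Pi_X^{\ab,(p')}$, then the cokernel of $H^0(X,\cO_X^\times)\to H^0(Y,\cO_Y^\times)$ is a finite $p$-group, and $f^*:\Pic^{\Strat}(X)\to\Pic^{\Strat}(Y)$ is an isomorphism.
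\end{Theorem}

In \cite[\S3]{Kin13} the second conclusion is obtained under two further hypotheses: that $f$ extends to good compactifications, and that the first conclusion holds. It is asked there whether the latter is automatic.

For one class of projective varieties we get the whole conjecture, with no surjectivity assumption on $f$.

\begin{Corollary}\label{cor:proj}
Conjecture \ref{conj} holds if $X$ and $Y$ are projective and $\Pi_X^{\tame}$ has an open subgroup whose commutator subgroup is pro-$p$.
\end{Corollary}

We do not prove Conjecture \ref{conj} in general. Our method does not descend irreducible bundles whose monodromy group is not virtually solvable.

The main work is to descend iterated extensions of stratified line bundles $L_1,\dots,L_r$. As in \cite{EM}, we reduce to Frobenius-periodic objects by means of Hrushovski's theorem. On an open variety there is a new difficulty. The exponents of the $L_i$ are $p$-adic integers, and their digits need not be periodic. So instead of iterating one map on a parameter space, we have to compose an aperiodic sequence of maps.

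After some preliminaries in Section \ref{sec:gen} and the rank $1$ case in Section \ref{sec:line}, we show in Section \ref{sec:ext} that the extensions are the modules over a direct limit of finite dimensional algebras. We use framings at a base point as in \cite{Sun}, and universal extensions as in \cite{ESr}. In Section \ref{sec:orbits} we construct an invariant subvariety of the parameter space, using theorems of Pink--Roessler and Moosa--Scanlon. In Section \ref{sec:main} we find a finite block of digits which can be repeated periodically without losing a hypothetical difference between $X$ and $Y$, and we conclude.

\section{Preliminaries on stratified bundles}\label{sec:gen}

Let $F$ be the absolute Frobenius. By a theorem of Katz \cite[Thm.~1.3]{Gie}, a stratified bundle $E$ is the same as a sequence of vector bundles $E=E_0,E_1,\dots$ with isomorphisms $F^*E_{n+1}\cong E_n$. Monodromy groups are smooth \cite{dS}.

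A \emph{good partial compactification} $(X,\ol X)$ is an open immersion of varieties whose complement $D$ is a strict normal crossings divisor. A stratified bundle is \emph{regular singular along $D$} if it extends to an $\cO_{\ol X}$-coherent torsion free $\mathscr D_{\ol X/k}(\log D)$-module. We call such an extension a \emph{logarithmic lattice}. The bundle is \emph{regular singular} if this holds for all $(X,\ol X)$. We will use the following known results.

\begin{Proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item $\Strat^{\rs}(X)$ contains all objects of rank $1$ and is closed under subquotients, duals and tensor products. Regular singularity along $D$ can be tested near the generic points of $D$, and it implies regular singularity if $\ol X$ is proper \textup{(\cite[\S2]{Kin13}, \cite[\S\S4, 7]{Kin15})}.
\item The objects of $\Strat^{\rs}(X)$ with finite monodromy correspond to the continuous finite dimensional $k$-representations of $\Pi_X^{\tame}$ \textup{\cite{Kin15}}.
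\item Regular singularity is preserved by all pull-backs, and it can be tested on a dense open subset \textup{\cite[Thm.~1.3, Prop.~2.5]{Kin14}}.
\item Restriction of stratified bundles to a dense open $U\subset X$ is fully faithful. An object of $\Strat^{\rs}(U)$ extends to $X$ if its exponents along the divisors in $X\setminus U$ vanish in $\Z_p/\Z$ \textup{\cite[Lemma 2.5, Cor.~5.4]{Kin15}}.
\item Universal homeomorphisms of varieties, and also $F$, induce equivalences on stratified bundles and on regular singular stratified bundles \textup{\cite[\S6]{Kin13}}.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:cover}
Let $g:X_1\to X$ be a connected \'etale Galois covering with group $\Gamma$, and let $E$ be a stratified bundle on $X$. The monodromy group of $g^*E$ is normal in that of $E$, and the quotient is a quotient of $\Gamma$. If $g$ is tame and $g^*E$ is regular singular, then $E$ is regular singular.
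\end{Lemma}

\begin{proof}
The first assertion follows from \cite[Lemma 5.1]{Bat}. For the second, fix $(X,\ol X)$. \'Etale locally at a generic point of the boundary, with equation $x_1=0$, the normalization of $\ol X$ in $X_1$ is given by $s^e=x_1$ with $p\nmid e$. The operator $x_1^m\partial_{x_1}^{(m)}$ multiplies $s^a$ by $\binom{a/e}{m}$. Hence logarithmic operators lift to logarithmic operators, and the direct image of a logarithmic lattice of $g^*E$ is a logarithmic lattice of $g_*g^*E\supset E$.
\end{proof}

\subsection{Splittings of filtered bundles}

\begin{Definition}
Let $L=(L_1,\dots,L_r)$ be a tuple of stratified line bundles. An \emph{$L$-filtered bundle} is a stratified bundle $E$ with stratified subbundles $0=W_0\subset\dots\subset W_r=E$, such that $W_i/W_{i-1}=V_i\otimes_kL_i$ for finite dimensional vector spaces $V_i$.

A \emph{splitting} is an $\cO$-linear filtered isomorphism $\gr E\to E$ inducing the identity on $\gr E$. It has \emph{level $m$} if it is the pull-back under $F^m$ of a splitting of $E_m$.
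\end{Definition}

Fix a good partial compactification $(X,\ol X)$ with boundary $D$, and a point $\xi\in\ol X(k)$. Let $R_\xi$ be the ring obtained from $\widehat\cO_{\ol X,\xi}$ by inverting an equation of $D$. A family of sections of a vector bundle on $X$ is \emph{bounded} if their pole orders along $D$ are bounded. The next lemma is a variant of Gieseker's formal decomposition theorem \cite[Thm.~3.3]{Gie}.

\begin{Lemma}\label{lem:split}
For an $L$-filtered bundle $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is regular singular along $D$ in a neighborhood of $\xi$.
\item For some neighborhood $\ol U$ of $\xi$ there is a bounded sequence $(s_m)$ of splittings over $\ol U\cap X$, with $s_m$ of level $m$.
\item $E\otimes R_\xi$ has a horizontal splitting.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (a). Near $\xi$ choose a splitting $s$, and a logarithmic lattice $\ol H$ of $H=\mathcal{H}om(\gr E,E)$ which contains $s$. Take coordinates $x_1,\dots,x_d$ centered at $\xi$, such that $D$ is a union of coordinate hyperplanes. Consider Cartier's operator
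\[
C_m=\sum_{0\le\beta_i<p^m}(-x)^\beta\partial^{(\beta)} .
\]
It is logarithmic and $\cO^{p^m}$-linear. It fixes $1$ and kills the other monomials $x^\gamma$ with all $\gamma_i<p^m$. So it acts on $H=\bigoplus_\gamma x^\gamma H_m$ as the projection onto $H_m$. Therefore $s_m=C_m(s)\in\ol H$ is a splitting of level $m$, which gives (b).

By the Leibniz rule, $C_m$ preserves $\mathfrak m_\xi^j\ol H$. On the finite dimensional space $\ol H/\mathfrak m_\xi^j\ol H$ the $C_m$ form a decreasing sequence of commuting idempotents, which must stabilize. Hence $s_m$ converges, and its limit is a horizontal splitting. This gives (c).

Assume (b). The inverses $s_m^{-1}$ are bounded too, because $s_0^{-1}s_m$ is unipotent. For a section $e$ of $E$ and a logarithmic operator $\partial$ we have $\partial e=s_m\partial(s_m^{-1}e)$ for $m\gg0$. Since $\gr E$ is regular singular, the sections $\partial e$ are bounded as $\partial$ varies. This proves (a). The same computation with a horizontal splitting shows that (c) implies (a).
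\end{proof}

A nonzero horizontal section of a stratified line bundle over $R_\xi$ is, up to a unit, a $p^m$-th power for every $m$. As $R_\xi$ is factorial, it is a generator. Two such sections differ by an element of $\bigcap_mR_\xi^{p^m}=k$. Hence the horizontal splittings in (c) form a torsor under the group
\begin{equation}\label{eq:N}
1+\bigoplus_{i<j}\Hom(V_j,V_i)\otimes H_{ij},\qquad \dim_kH_{ij}\le1,
\end{equation}
where $H_{ij}$ is the space of horizontal sections of $L_i\otimes L_j^{-1}\otimes R_\xi$. It also follows that pull-back along a morphism of good partial compactifications is injective on the $H_{ij}$, and hence on horizontal splittings.

\section{Step I: Bundles of rank $1$}\label{sec:line}

Fix $x\in X(k)$. Let $X\to\Alb_X$ be the universal pointed morphism to an abelian variety, and let $B_X$ be the dual of $\Alb_X$. A point $b$ of $B_X$ gives a line bundle $\cP_b$ on $X$, rigidified at $x$, and canonically $\cP_b\otimes\cP_{b'}=\cP_{b+b'}$. Let $\Pic^0(X)$ be the image of $B_X(k)\to\Pic(X)$ and $\NS(X)$ the cokernel.

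The kernel and cokernel of this map are finitely generated. Indeed, on a normal projective model $B_X(k)$ is the group of algebraically trivial Weil divisor classes, and the N\'eron--Severi group is finitely generated; see the end of \cite[\S3]{Kin13}. The group $\UU_X=H^0(X,\cO_X^\times)/k^\times$ is free of finite rank.

Let $\Lambda_X$ be the group of pairs $\lambda=(\delta(\lambda),u_\lambda)$, where $\delta(\lambda)\in B_X(k)$ and $u_\lambda$ is a trivialization of $\cP_{\delta(\lambda)}$ with value $1$ at $x$. It is finitely generated, and there is a functorial exact sequence
\begin{equation}\label{eq:Lambda}
0\to\UU_X\to\Lambda_X\xrightarrow{\delta}B_X(k)\to\Pic^0(X)\to0 .
\end{equation}
By \cite[\S3]{Kin13} there is also a functorial exact sequence
\begin{equation}\label{eq:picstrat}
0\to\UU_X\otimes(\Z_p/\Z)\to\Pic^{\Strat}(X)\to\plim\Pic(X)\to0,
\end{equation}
where $\plim$ is the limit along multiplication by $p$. For a finitely generated group, $\plim$ is the prime-to-$p$ torsion subgroup. Since $\Pic^0(X)$ is divisible, it follows that
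\begin{equation}\label{eq:gen}
\plim\Pic(X)\text{ is generated by }\plim\Pic^0(X)\text{ and the prime-to-$p$ torsion of }\Pic(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
The hypothesis says that $H^1(X,\mu_n)\cong H^1(Y,\mu_n)$ for $p\nmid n$. By Kummer theory $\UU_X/n\to\UU_Y/n$ is injective for these $n$. So $\UU_X\to\UU_Y$ is injective, and its cokernel has no prime-to-$p$ torsion.

Let $\ell\ne p$ be a prime such that $\NS$ and $\Lambda$ have no $\ell$-torsion, for both $X$ and $Y$. Then $H^1(X,\mu_\ell)$ is the group of pairs $(b,\lambda)$ with $\ell b=\delta(\lambda)$, modulo the pairs $(\delta(\lambda'),\ell\lambda')$. This gives an exact sequence
\[
0\to B_X[\ell]\to H^1(X,\mu_\ell)\to\Lambda_X/\ell\to0,
\]
compatible with the one for $Y$. Hence $B_X\to B_Y$ has finite kernel, and $\Lambda_X\to\Lambda_Y$ has finite cokernel. By \eqref{eq:Lambda}, the kernel of $\Lambda_X\to\Lambda_Y$ is finite as well. So $\Lambda_X$ and $\Lambda_Y$ have the same rank, and counting shows that $B_X\to B_Y$ is an isogeny.

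Now \eqref{eq:Lambda} shows that $\Pic^0(X)\to\Pic^0(Y)$ is surjective with finite kernel, and that $\UU_Y/\UU_X$ is finite. The latter is therefore a $p$-group, which is the first assertion.

As $p$ is invertible on $\Z_p/\Z$, the map $f^*$ is bijective on the left terms of \eqref{eq:picstrat}. Kummer theory now gives $\Pic(X)[n]\cong\Pic(Y)[n]$ for $p\nmid n$. So the kernel of $\Pic(X)\to\Pic(Y)$ is finitely generated without prime-to-$p$ torsion, and $f^*$ is injective on the right terms. Finally, $\plim\Pic^0(X)\to\plim\Pic^0(Y)$ is surjective, since an inverse limit of nonempty finite sets is nonempty. By \eqref{eq:gen}, $f^*$ is surjective on the right terms.
\end{proof}

We call a stratified line bundle \emph{algebraically trivial} if all the line bundles in its sequence lie in $\Pic^0(X)$. By \eqref{eq:gen}, every stratified line bundle becomes algebraically trivial on a cyclic \'etale covering of degree prime to $p$.

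\begin{Definition}
Write $B=B_X^r$ and $\Lambda=\Lambda_X^r$, and denote components by superscripts. A \emph{chain} is a sequence $(b_n,\lambda_n)_{n\ge0}$ in $B(k)\times\Lambda$, with only finitely many distinct $\lambda_n$, such that
\[
b_n=pb_{n+1}+\delta(\lambda_n).
\]
\end{Definition}

A chain defines stratified line bundles $L_1,\dots,L_r$. The $n$-th term of $L_i$ is $\cP_{b_n^i}$, and the transition map is multiplication by $u_{\lambda_n^i}$. Every $r$-tuple of algebraically trivial stratified line bundles arises in this way. To see this, rigidify all terms compatibly at $x$ and identify them successively with bundles $\cP_b$. Changing the identification of the $(n+1)$-st terms changes $\lambda_n$ by an arbitrary element of $p\Lambda$. So we may take all $\lambda_n$ in a fixed set of representatives of $\Lambda/p\Lambda$.

\section{Step II: Iterated extensions as modules}\label{sec:ext}

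Let $\cE(X,L)$ be the category of regular singular $L$-filtered bundles together with a \emph{framing}, that is, a splitting of the fiber at $x$. Morphisms are horizontal and respect filtrations and framings. Put $\omega(E)=\bigoplus_iV_i$. In this section we describe the functor $f^*:\cE(X,L)\to\cE(Y,f^*L)$ as restriction of scalars along a homomorphism of algebras. Here $f:Y\to X$ is any morphism of varieties.

\subsection{Charts}

In place of resolution of singularities we use the following notion.

\begin{Definition}
A \emph{chart} of $X$ consists of a good partial compactification $(X',\ol X')$ with $\ol X'$ projective, an action of a finite group $G$ on this pair, and a dominant $G$-invariant morphism $\pi:X'\to X$ such that $k(X')^G$ is finite and purely inseparable over $k(X)$. The action need not be faithful.
\end{Definition}

\begin{Lemma}\label{lem:charts}
There are charts of $X$ and $Y$, a homomorphism $G_Y\to G_X$ between their groups, and an equivariant morphism $f':(Y',\ol Y')\to(X',\ol X')$ lying over $f$.
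\end{Lemma}

\begin{proof}
We use de Jong's theorem \cite[Thm.~7.3]{dJ}. It applies to an integral separated $k$-scheme $S$ of finite type, a finite group of automorphisms, and a stable proper closed subset. It gives an equivariant alteration $S_1\to S$, purely inseparable on the fields of invariants, such that the complement of the preimage of the subset has a projective equivariant good compactification. In particular $X$ has a chart with $\pi$ proper.

Let $\eta\in X$ be the image of the generic point of $Y$. A regular system of parameters of $\cO_{X,\eta}$ defines a valuation of $k(X)$ with center $\eta$ and residue field $\kappa=k(\eta)$. Extend it to the normal extension $k(X')$. The residue field $\kappa'$ is finite and normal over $\kappa$, and the decomposition group $G_v\subset G_X$ surjects onto $\Aut(\kappa'/\kappa)$. As $\pi$ is proper, we obtain a $G_v$-equivariant morphism $\Spec\kappa'\to X'$ over $\eta$.

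Let $M$ be a compositum of $\kappa'$ and $k(Y)$ over $\kappa$. It is normal over $k(Y)$, and the group
\[
G_2=\Aut(M/k(Y))\times_{\Aut(\kappa'/\kappa)}G_v
\]
surjects onto $\Aut(M/k(Y))$. Let $\ol Y$ be any compactification of $Y$, and let $S$ be the normalization in $M$ of the closure of the image of $\Spec M\to\ol Y\times\ol X'$. Apply de Jong's theorem to $S$, to $\Aut(M/k(Y))$, and to the complement of the preimage of $Y\times X'$. This gives $(Y',\ol Y')$ with a group $G_1$, and we put $G_Y=G_1\times_{\Aut(M/k(Y))}G_2$.
\end{proof}

Fix such charts and a point $y'\in Y'(k)$. We use its images $y$, $x'$, $x$ as base points. The statements below are formulated for $X$, and they hold for $Y$ with the same proofs.

By an \emph{equivariant object} we mean an object of $\cE(X',\pi^*L)$ with an action of $G$ which preserves the filtration and is the natural action on each $V_i\otimes\pi^*L_i$. No condition relates the action to the framing.

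Consider pairs $(g,\xi)$, where $\xi\in\ol X'(k)$ and $g\in G$ is an element of $p$-power order fixing $\xi$. Such a $g$ acts trivially on the spaces $H_{ij}$ in \eqref{eq:N}. So if it fixes one horizontal splitting of an equivariant object over $R_\xi$, it fixes all of them. In this case we say that $(g,\xi)$ \emph{acts trivially} on the object.

Let $\Sigma_X$ be the set of pairs which act trivially on $\pi^*E$ for all $L$ and all $E\in\cE(X,L)$. Pull-back preserves regular singularity and is injective on horizontal splittings. Hence $f'$ maps $\Sigma_Y$ into $\Sigma_X$.

\begin{Proposition}\label{prop:descent}
The functor $\pi^*$ identifies $\cE(X,L)$ with the category of equivariant objects on which all pairs in $\Sigma_X$ act trivially.
\end{Proposition}

\begin{proof}
Let $G_0$ be the kernel of the action on $X'$. Choose a dense open $U\subset X$ such that $U'=\pi^{-1}(U)$ is finite over $U$, the group $G/G_0$ acts freely on $U'$, and $U_1=U'/G\to U$ is a universal homeomorphism. Full faithfulness follows from Galois descent and Proposition \ref{prop:facts}(d),(e).

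Let $E'$ be an equivariant object on which $\Sigma_X$ acts trivially. The group $G_0$ acts on $E'$ unipotently, hence through a $p$-group. All pairs $(g,\xi)$ with $g\in G_0$ lie in $\Sigma_X$, so $G_0$ acts trivially. Thus $E'|_{U'}$ descends to a filtered stratified bundle $E_1$ on $U_1$.

We show that $E_1$ is regular singular. Let $(U_1,\ol U_1)$ be a good partial compactification with irreducible boundary, and let $\ol U'$ be its normalization in $k(X')$. After removing a proper closed subset of the boundary, $(U',\ol U')$ is a good partial compactification and $U'\to\ol X'$ extends to $\ol U'$. Take a closed boundary point $\xi'\in\ol U'$, with images $\xi_1\in\ol U_1$ and $\xi\in\ol X'$. Let $G'$ be its stabilizer, so that $R_{\xi_1}=R_{\xi'}^{G'}$.

Let $g\in G'$ have $p$-power order. By Lemma \ref{lem:split}, every regular singular filtered bundle on $X$ has a horizontal splitting over $R_{\xi_1}$. So $g$ fixes its horizontal splittings over $R_{\xi'}$, and hence those over $R_\xi$. This means that $(g,\xi)\in\Sigma_X$. Consequently $g$ fixes the horizontal splittings of $E'$ over $R_\xi$, and then also those over $R_{\xi'}$.

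Thus $G'$ acts on the torsor of horizontal splittings over $R_{\xi'}$ through a quotient of order prime to $p$. The group \eqref{eq:N} is a successive extension of $k$-vector spaces, so there is a fixed point. It is a horizontal splitting of $E_1$ over $R_{\xi_1}$. By Lemma \ref{lem:split}, $E_1$ is regular singular.

By Proposition \ref{prop:facts}(e), $E_1$ descends to a regular singular $L|_U$-filtered bundle on $U$. Its graded pieces extend to $X$, so its exponents along $X\setminus U$ vanish. By Proposition \ref{prop:facts}(c),(d) it extends, with its filtration, to a regular singular bundle $E$ on $X$, and $\pi^*E\cong E'$.
\end{proof}

\subsection{Parabolic modules}

The map $X'\to\Alb_X$ extends to a $G$-invariant morphism on $\ol X'$. So the $\cP_b$ extend to numerically trivial $G$-linearized line bundles on $\ol X'$. For $\lambda\in\Lambda_X$ let $\dv(\lambda)$ be the divisor of $u_\lambda$ on $\ol X'$. It is $G$-invariant, numerically trivial and supported on the boundary. We extend $\dv$ linearly to $\Lambda_X\otimes\Q$. On $\ol Y'$ we use the pull-backs of these data, so that $B=B_X^r$ and $\Lambda=\Lambda_X^r$ serve for both varieties.

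Let $S=\Spec R$ be an integral affine $k$-scheme of finite type. For $b\in B(S)$ and $t\in\Lambda\otimes\Q$ define line bundles on $\ol X'\times S$ by
\[
\cM_{ij}=\cP_{b^i-b^j}\bigl(-\lceil\dv(t^i-t^j)\rceil\bigr),\qquad1\le i\le j\le r .
\]
Since rounding up is subadditive, $\cM=\cM(b,t)=\bigoplus_{i\le j}\cM_{ij}$ is an algebra of triangular matrices. Its rows $\cM_i=\bigoplus_j\cM_{ij}$ are right $\cM$-modules, and $\mathcal{H}om_\cM(\cM_j,\cM_i)=\cM_{ij}$ for $i\le j$. Moreover,
\begin{equation}\label{eq:vanish}
\text{a global section of $\cM_{ij}$ which vanishes on $x'\times S$ is zero.}
\end{equation}
Indeed, over a closed point of $S$, the divisor of a nonzero section is effective and numerically equivalent to $\dv(t^i-t^j)-\lceil\dv(t^i-t^j)\rceil\le0$. So this divisor is zero.

The following is a version of parabolic bundles adapted to our purpose.

\begin{Definition}
An object of $\cC_X(b,t)$ is a $G$-equivariant right $\cM$-module $\cF$ together with
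\begin{itemize}
\item an equivariant filtration $W_\bullet$ with $W_i/W_{i-1}=V_i\otimes_R\cM_i$, where the $V_i$ are finite projective $R$-modules with trivial action;
\item a splitting of the filtered module $\cF|_{x'\times S}$.
\end{itemize}
We require that $g$ act trivially on $\cF|_{\xi\times S}$ for all $(g,\xi)\in\Sigma_X$. Morphisms respect all the structure, and $\omega(\cF)=\bigoplus_iV_i$.
\end{Definition}

The $\cM_i$ satisfy the last requirement, because $R$ has no nontrivial $p$-power roots of unity. Through its local splittings, a filtered module $\cF$ is the same as a torsor under the sheaf of groups
\[
\cU=1+\bigoplus_{i<j}\Hom(V_j,V_i)\otimes\cM_{ij}.
\]

Pull-back along $f'$, followed by extension of scalars, defines a functor $f^*:\cC_X(b,t)\to\cC_Y(b,t)$. For $\lambda\in\Lambda$ put
\[
\Phi_\lambda(b,t)=(pb+\delta(\lambda),\,pt+\lambda).
\]
Multiplication by $u_{\lambda^i}/u_{\lambda^j}$ gives a homomorphism $F^*\cM(b,t)\to\cM(\Phi_\lambda(b,t))$, where $F$ is the Frobenius of $\ol X'\times S$. Pull-back along $F$ and extension of scalars then define a functor
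\begin{equation}\label{eq:frob}
\Phi_\lambda:\cC_X(b,t)\to\cC_X(\Phi_\lambda(b,t)),\qquad\omega\circ\Phi_\lambda=F^*\circ\omega .
\end{equation}
These functors commute with $f^*$ and with base change in $S$.

\begin{Proposition}\label{prop:algebra}
Fix $t$ and an integral closed subscheme $Z\subset B$. There are a dense affine open $U\subset Z$ and an $\cO(U)$-algebra $A_X$, free of finite rank, with the following property. For every $b:S\to U$, the functor $\omega$ identifies $\cC_X(b,t)$ with the category of right $b^*A_X$-modules which are finite projective over $\cO(S)$. This is compatible with base change.
\end{Proposition}

\begin{proof}
Fix $j$. By descending induction on $i\le j$, shrinking $U$ as we go, we construct an object $P_j^{(i)}$ over $U$ with $W_{i-1}=0$. After any base change it will corepresent $\cF\mapsto V_j$ on the objects with $W_{i-1}=0$. We start with $P_j^{(j)}=\cM_j$.

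Suppose that $Q=P_j^{(i+1)}$ has been constructed, and consider the vector bundle $\mathcal H=\mathcal{H}om_\cM(Q,\cM_i)$. Take its \v Cech complex for a covering by $G$-stable affine opens, and combine it with group cochains of degree at most $2$. Let $K^\bullet$ be the fiber of the restriction map from this complex to $\mathcal H|_{x'\times U}$. It is a bounded complex of flat $\cO(U)$-modules with finitely generated cohomology.

For a module $V$, the group $H^1(K^\bullet\otimes V)$ classifies equivariant extensions of $Q$ by $V\otimes\cM_i$ with a splitting along $x'$. The group $H^0(K^\bullet\otimes V)$ is their automorphism group. By \eqref{eq:vanish}, $H^0(K^\bullet)=0$. Shrink $U$ so that the cohomology of $K^\bullet$ is free, and put $N=H^1(K^\bullet)^\vee$. Then, after any base change, these extensions have no nontrivial automorphisms and are classified by $\Hom(N,V)$.

For $(g,\xi)\in\Sigma_X$, the operator $g-1$ on the fiber of an extension is a map $Q|_\xi\to V\otimes\cM_i|_\xi$. It is obtained from the universal case $V=N$ by push-out. So the requirement on $\Sigma_X$ says that $N\to V$ kills a certain submodule $J\subset N$. Shrink $U$ so that $N/J$ is free, and let $P_j^{(i)}$ be the extension classified by $N\to N/J$.

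Let $\cF$ be an object with $W_{i-1}=0$. Given a morphism $Q\to\cF/W_i$, the pull-back of $\cF$ is classified by a unique map $N/J\to V_i$. So the morphism lifts uniquely to $P_j^{(i)}\to\cF$. This completes the induction.

Now $P=\bigoplus_jP_j^{(1)}$ corepresents $\omega$ after any base change. Put $A_X=\End(P)=\omega(P)$. The module $V_i(P)=\Hom(P_i^{(1)},P)$ is a direct summand of the left module $A_X$. Hence, for a right module $V$ as in the statement, $V\otimes_{A_X}P$ is an object with $\omega(V\otimes_{A_X}P)=V$. Conversely, $\omega(\cF)\otimes_{A_X}P\to\cF$ is bijective on graded pieces, and so it is an isomorphism.
\end{proof}

Taking for $Z$ a point, we get a finite dimensional algebra $A_X(z)$ for every $z=(b,t)\in B(k)\times(\Lambda\otimes\Q)$. For general $Z$ these algebras are the fibers of $A_X$. Evaluating our functors on the free module of rank one, we see that they are given by restriction of scalars along unique homomorphisms
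\[
A_Y(z)\to A_X(z),\qquad A_X(\Phi_\lambda z)\to F^*A_X(z).
\]
The same holds in families, wherever the algebras involved are defined.

\subsection{Passage to the limit}

Let $(b_n,\lambda_n)$ be a chain defining $L$. Fix once and for all a $\Q$-linear retraction $\Q_p\to\Q$. Let $t_n\in\Lambda\otimes\Q$ be the image of
\[
\alpha_n=\sum_{m\ge n}p^{m-n}\lambda_m\in\Lambda\otimes\Q_p
\]
under this retraction, and put $z_n=(b_n,t_n)$. Then $z_n=\Phi_{\lambda_n}(z_{n+1})$. Since $t_{n+1}=(t_n-\lambda_n)/p$, the $t_n$ are bounded in $\Lambda\otimes\mathbb R$.

Each pair $i<j$ and each boundary component of $\ol X'$ or $\ol Y'$ define a linear form $\nu:\Lambda\to\Z$, namely the multiplicity of the component in $\dv(\lambda^i-\lambda^j)$. For each of these finitely many forms put
\[
N_n=\lceil\nu(t_n)\rceil,\qquad e_n=pN_{n+1}+\nu(\lambda_n)-N_n .
\]
We call the $e_n$ the \emph{digits} of $\nu$. They lie in $\{0,\dots,p-1\}$, because $e_n=p(N_{n+1}-\nu(t_{n+1}))-(N_n-\nu(t_n))$. Summation gives
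\begin{equation}\label{eq:digits}
\sum_{n\le l<m}p^{l-n}e_l=p^{m-n}N_m-N_n+\nu\Bigl(\sum_{n\le l<m}p^{l-n}\lambda_l\Bigr).
\end{equation}

\begin{Lemma}\label{lem:digits}
Infinitely many digits of $\nu$ are different from $p-1$.
\end{Lemma}

\begin{proof}
Suppose that $e_l=p-1$ for all $l\ge n$. The $p$-adic limit of \eqref{eq:digits} gives $\nu(\alpha_n)=N_n-1$. Applying the retraction we get $\nu(t_n)=N_n-1$, which contradicts the definition of $N_n$.
\end{proof}

\begin{Proposition}\label{prop:limit}
Put $A_X^\infty=\varinjlim_nA_X(z_n)$, with the $k$-structure coming from $A_X(z_0)$. Then $\omega$ identifies $\cE(X,L)$ with the category of finite dimensional right $A_X^\infty$-modules. The functor $f^*$ is restriction of scalars along $A_Y^\infty\to A_X^\infty$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:algebra}, the modules in question are the sequences $\cF_n\in\cC_X(z_n)$ with isomorphisms $\Phi_{\lambda_n}\cF_{n+1}\cong\cF_n$. We compare these with the equivariant objects of Proposition \ref{prop:descent}. At first we ignore the group action.

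Let $\cU_n$ be the sheaf of groups belonging to $\cF_n$. Over $X'$, a $\cU_n$-torsor is the same as a filtered vector bundle whose graded pieces are sums of copies of the $\cP_{b_n^i}$. So a sequence $(\cF_n)$ restricts to a $\pi^*L$-filtered bundle $E$. On an affine open of $\ol X'$, choose a splitting of each $\cF_m$. It induces a splitting of $E$ of level $m$, which is also a splitting of $\cF_0$. These splittings are therefore bounded, and $E$ is regular singular by Lemma \ref{lem:split}.

For the converse we need an estimate. Let $s$ be a rational section of $\cP_{b_m^i-b_m^j}$ of order less than $N_m$ along a boundary component. By \eqref{eq:digits}, its image in $\cP_{b_0^i-b_0^j}$ has order at most
\[
p^m(N_m-1)+\nu\Bigl(\sum_{l<m}p^l\lambda_l\Bigr)=N_0-1-\sum_{l<m}p^l(p-1-e_l).
\]
By Lemma \ref{lem:digits} this tends to $-\infty$. We conclude:
\begin{quote}
$(*)$ Given a bound on pole orders, for $m\gg0$ every local section of $\pi^*(L_i\otimes L_j^{-1})$ of level $m$ which satisfies the bound comes from $\cM_{ij}(z_m)$.
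\end{quote}
The same holds over the rings $R_\xi$.

Let $E$ be a regular singular $\pi^*L$-filtered bundle. Let $(s_m)$ and $(s_m')$ be bounded sequences of local splittings as in Lemma \ref{lem:split}(b). By $(*)$, both $s_m^{-1}s_{m+1}$ and $s_m^{-1}s_m'$ lie in $\cU_m$ for $m\gg0$. So the $\cU_n$-torsor generated by $s_m$, for $m\gg n$, does not depend on any choice. These torsors glue to a sequence $(\cF_n)$ which restricts to $E$.

If $\varphi:E\to E'$ is a morphism and $(s_m)$, $(s_m')$ are bounded splittings of $E$ and $E'$, then $(*)$ applies to the entries of $s_m'^{-1}\varphi s_m$. So $\varphi$ extends uniquely to the $\cF_n$. Hence restriction to $X'$ is an equivalence. It matches $G$-actions, and it matches framings because $k$ is perfect.

It remains to compare the conditions at a pair $(g,\xi)$. Let $\hat s$ be a horizontal splitting over $R_\xi$. By $(*)$ applied to $s_m^{-1}\hat s$, it splits the completion of every $\cF_n$. Write $g\hat s=\hat sh$, so that $h\in\cU_n(\widehat\cO_\xi)$ for all $n$. Then $g$ acts on $\cF_n|_\xi$ through the value of $h$ at $\xi$. If all these values are $1$, then the entries of $h-1$ lie in $\mathfrak m_\xi^{p^n}\cM(z_0)$ for all $n$, and so $h=1$. The converse is clear.

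The equivalence is given by restriction to $X'$, so it is compatible with $f^*$.
\end{proof}

\begin{Corollary}\label{cor:periodic}
If the chain is periodic, then $A_X^\infty$ is finite dimensional and every object of $\cE(X,L)$ has finite monodromy.
\end{Corollary}

\begin{proof}
Let $h$ be the period. The $z_n$ are periodic, so the $A_X(z_n)$ have bounded dimension. This gives the first assertion. Hence $\omega$ is corepresented by an object $P$, and every object is a quotient of a sum of copies of $P$.

Since $F^{h*}L_i\cong L_i$, the functor $F^{h*}$ is an autoequivalence of $\cE(X,L)$. It preserves $\omega$, viewed as a functor to abelian groups. So there is a horizontal isomorphism $\tau:F^{h*}P\to P$. By \cite{LS}, on some finite \'etale covering $P$ has a basis of sections $s$ with $s=\tau(F^{h*}s)$. Iterating this equation shows that $s$ has every level, so $s$ is horizontal. By Lemma \ref{lem:cover}, $P$ has finite monodromy.
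\end{proof}

\section{Step III: Orbits on abelian varieties}\label{sec:orbits}

In this section $B$ is any abelian variety over $k$. Let $b_n,c_n\in B(k)$ satisfy $b_n=pb_{n+1}+c_n$, with only finitely many distinct $c_n$. For $n<m$ define the finite morphism
\[
\Phi_{nm}:B\to B,\qquad\Phi_{nm}(b)=p^{m-n}b+\sum_{n\le l<m}p^{l-n}c_l .
\]
It sends $b_m$ to $b_n$.

An infinite subsequence $(b_n)_{n\in I}$ is \emph{generic} in an irreducible closed set $Z$ if it lies in $Z$, and every proper closed subset of $Z$ contains $b_n$ for only finitely many $n\in I$. We then call $Z$ a \emph{limit}.

The Zariski closure of $\{b_n\}_{n\ge n_1}$ is independent of $n_1$ for $n_1\gg0$, and it contains every limit. Each of its irreducible components is a limit. This follows by a diagonal argument, since the $b_n$ are defined over a countable field. In particular there are only finitely many limits of maximal dimension.

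\begin{Theorem}\label{thm:recurrence}
There are an infinite set $I$ and an irreducible closed $Z\subset B$ such that $(b_n)_{n\in I}$ is generic in $Z$ and $\Phi_{nm}(Z)=Z$ for all $n<m$ in $I$.
\end{Theorem}

The proof uses two known results.
\begin{itemize}
\item (Pink--Roessler \cite[Thm.~3.1]{PR}, applied to the isogeny $p^j$.) Let $Z\subset B$ be irreducible and closed, with finite stabilizer. If $p^jZ$ is a translate of $Z$ for some $j\ge1$, then a translate of $Z$ lies in a supersingular abelian subvariety, possibly zero.
\item (Moosa--Scanlon \cite[Thm.~B]{MS}.) Let $B'$ be an abelian variety defined over a finite field, with Frobenius endomorphism $\phi$. Let $\Gamma\subset B'(k)$ be a finitely generated $\phi$-stable subgroup and $Z\subset B'$ a closed subset. Then $Z\cap\Gamma$ is a finite union of sets
\[
\bigl\{a+\phi^{d_1n_1}a_1+\dots+\phi^{d_sn_s}a_s\ :\ n_i\ge0\bigr\}+H,
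\]
with $a,a_i\in B'(k)$, integers $d_i\ge1$, and a subgroup $H\subset\Gamma$.
\end{itemize}

Put $\gamma_n=\sum_{l\ge n}p^{l-n}c_l\in B(k)\otimes\Q_p$. The series converges in a finite dimensional subspace. We call an element of $B(k)\otimes\Q_p$ \emph{rational} if it lies in $B(k)\otimes\Q$. This property is unaffected by homomorphisms with finite kernel. Hence there is a smallest abelian subvariety $B_0\subset B$ such that $\gamma_0$ becomes rational in $B/B_0$.

\begin{Lemma}\label{lem:stab}
If $Z$ is a limit and $p^jZ$ is a translate of $Z$ for some $j\ge1$, then $Z+B_0=Z$.
\end{Lemma}

\begin{proof}
Divide $B$ by the largest abelian subvariety which stabilizes $Z$. Then $Z$ has finite stabilizer, and we must show that $\gamma_0$ is rational.

We may apply an isogeny. We may also add a constant $d$ to all $b_n$, which adds $d$ to $\gamma_0$. By the theorem of Pink--Roessler we can thus assume that $Z\subset B'$, where $B'\subset B$ is a power of a supersingular elliptic curve. After a further translation inside $B'$ we have $p^jZ=Z$. Choose a power $q$ of $p^j$ such that multiplication by $q$ is the Frobenius of a model of $B'$ over a finite field.

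Let $(b_m)_{m\in I}$ be generic in $Z$. We may assume that $p^{m-n}$ is a power of $q$ for all $m\in I$, where $n=\min I$. The points
\[
\beta_m=p^{m-n}b_m=b_n-\sum_{n\le l<m}p^{l-n}c_l\qquad(m\in I)
\]
lie in $Z$ and in a finitely generated subgroup of $B'(k)$. By the theorem of Moosa--Scanlon, after shrinking $I$ we have
\[
\beta_m\in a+\sum_iq^{k_i(m)}a_i+H\subset Z
\]
with $a$, $a_i$ and $H$ fixed.

Let $H^0$ be the identity component of the Zariski closure of $H$. Multiplication by $q$ is bijective on $B'(k)$, and it maps each of $Z$ and $H^0$ onto itself. So $\beta_m+H^0\subset Z$ implies $b_m+H^0\subset Z$. By genericity $H^0$ stabilizes $Z$, and hence $H$ is finite.

Shrink $I$ so that each $k_i(m)$ is constant or tends to infinity. Then $\beta_m$ converges in $B(k)\otimes\Q_p$ to a rational element. Its limit is $b_n-\gamma_n$. So $\gamma_n$ is rational, and so is $\gamma_0$.
\end{proof}

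\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
Let $\psi:B\to B/B_0$ be the projection followed by multiplication by a sufficiently divisible positive integer. Then the $\psi(c_n)$ lie in a finitely generated torsion free subgroup $\Gamma$, and we can arrange that $\psi(\gamma_0)\in\Gamma$.

The elements $d_n=\psi(\gamma_n)\in\Gamma\otimes\Z_p$ satisfy $d_n=pd_{n+1}+\psi(c_n)$. So they lie in $\Gamma[1/p]\cap(\Gamma\otimes\Z_p)=\Gamma$, and they are bounded in $\Gamma\otimes\mathbb R$. Hence they take only finitely many values. Moreover
\begin{equation}\label{eq:conj}
\psi(\Phi_{nm}(b))-d_n=p^{m-n}\bigl(\psi(b)-d_m\bigr).
\end{equation}

Consider the pairs $(Z,d)$ such that $Z$ is a limit of maximal dimension, along a subsequence on which $d_n=d$. They form a finite nonempty set. Given such a pair, refine the subsequence so that $c_{n-1}=c$ is constant. Then $(pZ+c,\,pd+\psi(c))$ is again such a pair. By iterating we enter a cycle. So there are a pair $(Z,d)$ and $j\ge1$ such that $p^jZ$ is a translate of $Z$, and such that $T=\psi(Z)-d$ satisfies $p^jT=T$.

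By Lemma \ref{lem:stab}, $Z+B_0=Z$. Therefore $Z$ is an irreducible component of maximal dimension of $\psi^{-1}(T+d)$. Choose $I$ in one residue class modulo $j$, such that $(b_n)_{n\in I}$ is generic in $Z$ and $d_n=d$ for $n\in I$. After discarding finitely many indices, no $b_n$ with $n\in I$ lies on another component.

For $n<m$ in $I$, equation \eqref{eq:conj} shows that $\Phi_{nm}(Z)\subset\psi^{-1}(T+d)$. For dimension reasons $\Phi_{nm}(Z)$ is a component. It contains $b_n$, so it equals $Z$.
\end{proof}

We also need periodic orbits. The argument is the one of \cite{Fak} and \cite{EM}.

\begin{Lemma}\label{lem:orbit}
Let $\Phi(b)=p^hb+c$ with $h\ge1$, and let $Z\subset B$ be irreducible and closed with $\Phi(Z)=Z$. Then every dense open $U\subset Z$ contains a whole periodic orbit of $\Phi$.
\end{Lemma}

\begin{proof}
We may assume that $U$ is smooth. Spread the data out over a finitely generated subring $R_0\subset k$, so that $Z$ has geometrically irreducible fibers and $U$ is smooth with nonempty fibers. Let $s$ be a closed point of $\Spec R_0$, and let $\phi$ be the Frobenius endomorphism of the fiber over $s$.

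Hrushovski's theorem (\cite{Hru}, \cite[Thm.~0.1]{Var}) says that an irreducible correspondence on $U_s$ with dominant projections meets the graph of $\phi^n$ for $n\gg0$. So there is a geometric point $u$ of $U_s$ with $\Phi(u)=\phi^n(u)$. As $\Phi$ commutes with $\phi$, the orbit of $u$ consists of Galois conjugates of $u$. It therefore lies in $U_s$ and is periodic, say of period $e$.

The relative differential of $\Phi$ vanishes. So the fixed point scheme of $\Phi^e$ in $\bigcap_{i=0}^e\Phi^{-i}(U)$ is \'etale over $R_0$. It is nonempty, and hence it has a point over $R_0\subset k$.
\end{proof}

\section{Step IV: Virtually solvable monodromy}\label{sec:main}

We return to the notation of Section \ref{sec:ext}.

\begin{Theorem}\label{thm:core}
Assume that $\Pi_Y^{\sol}\to\Pi_X^{\sol}$ is an isomorphism. Then $f^*:\cE(X,L)\to\cE(Y,f^*L)$ is an equivalence for every tuple $L$ of algebraically trivial stratified line bundles.
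\end{Theorem}

\begin{proof}
By Proposition \ref{prop:limit} it suffices to show that $A_Y^\infty\to A_X^\infty$ is bijective for every chain.

\emph{Periodic chains.} By Corollary \ref{cor:periodic}, all objects of both categories have finite monodromy. These monodromy groups are triangular, hence solvable. By Proposition \ref{prop:facts}(b), both categories consist of filtered and framed representations of $\Pi_Y^{\sol}=\Pi_X^{\sol}$, with the same characters as graded pieces. So $f^*$ is an equivalence. The two algebras are finite dimensional, so they are recovered from $\omega$, and the map between them is bijective.

\emph{Arbitrary chains.} Suppose that $A_Y^\infty\to A_X^\infty$ has a nonzero kernel or a nonzero cokernel. Accordingly, let $K(z)$ denote the kernel or the cokernel of $A_Y(z)\to A_X(z)$. Then $\varinjlim K(z_n)\ne0$. So there is $n_0$ such that $K(z_n)\to K(z_m)$ is nonzero whenever $n_0\le n<m$. We will construct a periodic chain with $\varinjlim K\neq0$, contradicting the first part.

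Call the tuple $(\lceil\nu(t)\rceil)_\nu$ the \emph{type} of $t$. The categories $\cC_X(b,t)$ and $\cC_Y(b,t)$ depend on $t$ only through its type. A composite of functors \eqref{eq:frob} depends only on the word of $\lambda$'s and on the types at its two ends. Only finitely many types occur among the $t_n$.

Take $Z$ and $I$ from Theorem \ref{thm:recurrence}, applied with $c_n=\delta(\lambda_n)$. Using Lemma \ref{lem:digits}, we thin out $I$ so that:
\begin{itemize}
\item $\min I\ge n_0$, and all $t_n$ with $n\in I$ have the same type;
\item for $n<m$ in $I$, every $\nu$ has a digit $e_l\ne p-1$ with $n\le l<m$.
\end{itemize}
For this type choose $U\subset Z$ as in Proposition \ref{prop:algebra}, for both $X$ and $Y$. Shrink it so that the cokernel of $A_Y\to A_X$ is free. Then the $K(z)$ are the fibers of a vector bundle $K$ on $U$. By genericity we may assume that $b_n\in U$ for all $n\in I$.

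For $n<m$ in $I$, the functor $\Phi_{\lambda_n}\circ\dots\circ\Phi_{\lambda_{m-1}}$ gives a map of vector bundles
\[
\theta_{nm}:\Phi_{nm}^*K\to F^{(m-n)*}K\qquad\text{on }U\cap\Phi_{nm}^{-1}(U).
\]
It is nonzero at $b_m$, hence also at the generic point. Let $\Omega$ be the perfect closure of $k(Z)$. We regard $\theta_{nm}$ as a self-map of $K\otimes\Omega$, semilinear with respect to an endomorphism of $\Omega$. Its rank is the dimension of the span of its image, and $\theta_{nl}=\theta_{ml}\circ\theta_{nm}$. By Ramsey's theorem we may assume that all $\theta_{nm}$ have the same rank $\rho\ge1$.

We claim that $\theta_{nm}\circ\theta_{nm}$ has rank $\rho$ for some $n<m$. The argument is in the spirit of Levitzki's theorem on nil semigroups of matrices. The maps $\vartheta_{nm}=\bigwedge^\rho\theta_{nm}$ have rank one. By the composition rule, the image of $\vartheta_{nm}$ spans a line $\Omega v_m$ which does not depend on $n$, and $\vartheta_{ml}(v_m)\ne0$. It follows that the kernel of $\vartheta_{nm}$ is a subspace $Q_n$ which does not depend on $m$, and that $v_n\notin Q_n$ for $n>\min I$.

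If $v_m\in Q_n$ for all $n<m$, then no $v_n$ lies in the span of the later ones. This is impossible in finite dimension. So $\vartheta_{nm}(v_m)\ne0$ for some $n<m$, which proves the claim.

Fix such $n<m$, and put $h=m-n$. By Lemma \ref{lem:orbit}, $\Phi_{nm}$ has a periodic orbit inside the open subset of $U$ where $\theta_{nm}$ and its square are defined and have rank exactly $\rho$. Run through this orbit backwards, and repeat the word $\lambda_n,\dots,\lambda_{m-1}$. This defines a periodic chain $(b_l',\lambda_l')$ whose terms $b'_{jh}$ lie in the orbit. Its weights at these indices are
\[
t'_{jh}=t^*=\frac1{1-p^h}\sum_{n\le l<m}p^{l-n}\lambda_l .
\]
Since $N_m=N_n$, equation \eqref{eq:digits} gives
\[
N_n-\nu(t^*)=\frac1{p^h-1}\sum_{n\le l<m}p^{l-n}e_l .
\]
By our choice of $I$ this number lies in $[0,1)$. So $t^*$ has the same type as $t_n$.

Consequently the maps $K(z'_{jh})\to K(z'_{(j+1)h})$ are fibers of $\theta_{nm}$. Each of them has rank $\rho$, and so does the composite of any two consecutive ones. Thus each is injective on the image of the preceding one, and $\varinjlim K(z_l')\ne0$. This is the desired contradiction.
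\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The categories in the theorem are Tannakian. If $f^*$ is an equivalence, then it preserves monodromy groups. Restricting to objects with finite monodromy and using Proposition \ref{prop:facts}(b), we get the stated isomorphism of profinite groups. We now prove the converse implications.

(a) The group scheme of the category of objects with abelian monodromy is commutative. So it is the product of a diagonalizable and a unipotent group scheme. The first factor has character group $\Pic^{\Strat}(X)$. Corollary \ref{cor:periodic}, applied to the zero chain, shows that unipotent objects of $\Strat^{\rs}(X)$ have finite monodromy. So the second factor is the maximal pro-$p$ quotient of $\Pi_X^{\ab}$. The same holds for $Y$, and we conclude by Theorem \ref{thm:rank1}.

(b), (c) We call a connected tame Galois covering \emph{admissible}, requiring in case (b) that its group be solvable. By hypothesis, the admissible coverings of $Y$ are exactly the pull-backs $Y_1$ of the admissible coverings $X_1$ of $X$. Moreover each $f_1:Y_1\to X_1$ induces an isomorphism $\Pi_{Y_1}^{\sol}\to\Pi_{X_1}^{\sol}$. So Theorems \ref{thm:rank1} and \ref{thm:core} apply to $f_1$.

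Let $E$ be an object of the category in question, with monodromy group $H$. By Proposition \ref{prop:facts}(b), the quotient $H/H^0$ defines an admissible covering. By the Lie--Kolchin theorem, $E$ becomes an iterated extension of line bundles on it. These line bundles become algebraically trivial on a larger admissible covering.

For full faithfulness it suffices to show that an object $E$ on $X$ has the same horizontal sections as $f^*E$. By Galois descent we may assume that $E\in\cE(X,L)$ with $L$ algebraically trivial. Put $L_{r+1}=\cO_X$. For $v$ in the fiber $E(x)$, let $E_v$ be the object $E\oplus\cO_X$ whose last graded piece is framed by the vector $(v,1)$.

A morphism $E_{v=0}\to E_v$ inducing the identity on $\omega$ exists if and only if $v$ is the value of a horizontal section of $E$. By Theorem \ref{thm:core}, such a morphism exists on $X$ if and only if it exists on $Y$. Since horizontal sections are determined by their values at the base point, $f^*$ is fully faithful.

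For essential surjectivity, let $E$ be an object on $Y$. Choose $X_1$ such that $E|_{Y_1}$ is an iterated extension of stratified line bundles. By Theorem \ref{thm:rank1} these are of the form $f_1^*L_i$. After enlarging $X_1$, the $L_i$ are algebraically trivial. Theorem \ref{thm:core} then gives a regular singular $L$-filtered bundle $E'$ on $X_1$ with $f_1^*E'\cong E|_{Y_1}$.

By full faithfulness for $f_1$, the Galois descent datum on $E|_{Y_1}$ comes from one on $E'$. So $E'$ descends to a stratified bundle $E''$ on $X$ with $f^*E''\cong E$. By Lemma \ref{lem:cover}, $E''$ is regular singular, and its monodromy group is solvable in case (b) and virtually solvable in case (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
If $f^*$ is an equivalence, then $f$ is an isomorphism on fundamental groups by Proposition \ref{prop:facts}(b). Conversely, assume that $f$ is an isomorphism on fundamental groups. Then $X$ and $Y$ have finite \'etale Galois coverings whose fundamental groups have pro-$p$ commutator subgroup. By the theorem of Esnault--Sun \cite{ESu}, all irreducible stratified bundles on these coverings have rank $1$. By Lemma \ref{lem:cover}, every stratified bundle on $X$ or $Y$ has virtually solvable monodromy. Now apply Theorem \ref{thm:main}(c).
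\end{proof}

\begin{thebibliography}{Kin15}
\bibitem[Bat]{Bat} G.~Battiston, \emph{Gieseker conjecture for homogeneous spaces}, arXiv:1612.02154.
\bibitem[BKP]{BKP} I.~Biswas, M.~Kumar, A.~J.~Parameswaran, \emph{Isomorphism of \'etale fundamental groups lifts to isomorphism of stratified fundamental group}, arXiv:2506.03829.
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.
\bibitem[dS]{dS} J.~P.~dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra 317 (2007), 691--713.
\bibitem[EM]{EM} H.~Esnault, V.~Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. 181 (2010), 449--465.
\bibitem[ESr]{ESr} H.~Esnault, V.~Srinivas, \emph{A relative version of Gieseker's problem on stratifications in characteristic $p>0$}, arXiv:1705.06249.
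\bibitem[ESu]{ESu} H.~Esnault, X.~Sun, \emph{Stratified bundles and \'etale fundamental group}, Ann. Sc. Norm. Super. Pisa (5) 13 (2014), 795--812.
\bibitem[Fak]{Fak} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003), 109--122.
\bibitem[Gie]{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Sc. Norm. Super. Pisa (4) 2 (1975), 1--31.
\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. 2 (1970), 375--396.
\bibitem[Hru]{Hru} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.
\bibitem[Kin13]{Kin13} L.~Kindler, \emph{Evidence for a generalization of Gieseker's conjecture on stratified bundles in positive characteristic}, Doc. Math. 18 (2013), 1215--1242.
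\bibitem[Kin14]{Kin14} L.~Kindler, \emph{Pullback of regular singular stratified bundles and restriction to curves}, arXiv:1410.5172.
\bibitem[Kin15]{Kin15} L.~Kindler, \emph{Regular singular stratified bundles and tame ramification}, Trans. Amer. Math. Soc. 367 (2015), 6461--6485.
\bibitem[Lan]{Lan} A.~Langer, \emph{Relative Gieseker's problem on $F$-divided bundles}, arXiv:2510.10583.
\bibitem[LS]{LS} H.~Lange, U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.
\bibitem[MS]{MS} R.~Moosa, T.~Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004), 473--522.
\bibitem[PR]{PR} R.~Pink, D.~Roessler, \emph{On $\psi$-invariant subvarieties of semiabelian varieties and the Manin--Mumford conjecture}, J. Algebraic Geom. 13 (2004), 771--798.
\bibitem[Sun]{Sun} X.~Sun, \emph{Stratified bundles and representation spaces}, arXiv:1707.04395.
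\bibitem[SZ]{SZ} X.~Sun, L.~Zhang, \emph{The \'etale fundamental group and $F$-divided sheaves in characteristic $p>0$}, arXiv:2509.24360.
\bibitem[Var]{Var} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. 27 (2018), 1--20.
\end{thebibliography}
\end{document}
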